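# Actions of amenable groups on amenable subfactors of type III: classification without freeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, up to cocycle conjugacy, all actions of countable amenable groups on amenable finite-index inclusions of injective type III factors. There is no freeness assumption on the action and no assumption on the flows of weights. All types III$_\lambda$, $0\le\lambda\le1$, are treated at once. The complete invariant extends Winsløw's fundamental homomorphism. The result follows from a classification of amenable systems of endomorphisms that may contain arbitrary modular endomorphisms.

## 1. Introduction

All factors have separable predual. Actions $\alpha$ on $N\subset M$ and $\beta$ on $Q\subset P$ are *cocycle conjugate* if $\pi\alpha_g\pi^{-1}=\operatorname{Ad}u_g\circ\beta_g$ for some isomorphism $\pi:M\to P$ with $\pi(N)=Q$ and some $\beta$-cocycle $u$ in $U(Q)$.

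### 1.1. Known results

* **Strongly free actions.** Popa [P2] classified strongly outer actions of amenable groups on strongly amenable subfactors of type II. After work of Loi [L] and Winsløw [W], Masuda showed that Winsløw's fundamental homomorphism $\Upsilon$ classifies strongly free actions on strongly amenable subfactors with a common flow of weights. He treated type III$_\lambda$, $0<\lambda<1$, in [M1] and type III$_0$ in [M2].
* **Non-free actions.** For $N=M$ the classification is complete [KST, M4]. For proper subfactors, Kawahigashi [Ka] and Masuda [M3], [M4, §8] classified approximately inner actions under further conditions on the subfactor. These actions have trivial Loi invariant.
* **Tensor categories.** The strongest general result I know is due to Tomatsu [T], who extended Popa's classification of subfactors [P1]. He proved that *centrally free* actions of an amenable rigid C\*-tensor category or 2-category on properly infinite factors are cocycle conjugate if they are objectwise approximately unitarily equivalent. On injective factors, central freeness excludes all non-inner modular endomorphisms. Masuda and Tomatsu [MT2] allow such endomorphisms for Kac algebra actions with a normal modular part.

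### 1.2. New results

The core $\tilde M$ of a factor $M$ is generated by $M$ and the unitaries $h_\varphi^{i\nu}$ implementing the modular groups. The dual action satisfies $\theta_s(h_\varphi^{i\nu})=e^{-is\nu}h_\varphi^{i\nu}$.

A finite-index homomorphism $\rho$ between factors has a dimension $d(\rho)$ and a standard left inverse $\phi_\rho$. Its canonical extension $\tilde\rho$ to the cores [I] is given by
$$\tilde\rho(h_\varphi^{i\nu})=d(\rho)^{i\nu}h_{\varphi\circ\phi_\rho}^{i\nu}.$$
We write $(\rho,\sigma)=\{t:t\rho(x)=\sigma(x)t\text{ for all }x\}$.

An endomorphism $\rho$ is *modular* if $\tilde\rho=\sum_k t_k(\cdot)t_k^*$ for finitely many isometries $t_k\in\tilde M$. For any finite-index endomorphism $\rho$, let $m(\rho)$ be the total dimension of its modular irreducible summands. Then $m(\rho)\ge\dim(\mathrm{id},\rho)$.

Let $\iota:N\to M$ be a finite-index inclusion, $\bar\iota$ a conjugate, and $\gamma=\bar\iota\iota$. Call the inclusion *amenable* if
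$$\limsup_n m(\gamma^n)^{1/n}=d(\gamma).\tag{1.1}$$
This holds if the squared norm of the principal graph equals the minimal index. For a III$_\lambda$ inclusion with common flow of weights, $m(\gamma^n)$ counts the loops of length $2n$ at the root of the type II principal graph. So (1.1) also holds if that graph is amenable. In particular it holds under the hypotheses of [M1].

Let $\alpha$ be an action of $G$ on $N\subset M$. Each composable string $X$ in the symbols $\iota,\bar\iota,g_N,g_M$ ($g\in G$) determines a homomorphism $\alpha_X$, where $g_N$ and $g_M$ stand for $\alpha_g|_N$ and $\alpha_g$. For strings with the same source and target, put
$$E(X,Y)=(\tilde\alpha_X,\tilde\alpha_Y).$$
These spaces carry products, adjoints, the flow $\theta$, and tensor products $s\otimes t=s\,\tilde\alpha_X(t)$ for $s\in E(X,Y)$. Mark the operator $1$ in each of
$$E(g_Nh_N,(gh)_N),\qquad E(g_Mh_M,(gh)_M),\qquad E(\iota g_N,g_M\iota).$$
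Call this structure $\mathcal E(\alpha)$. An *isomorphism* $\mathcal E(\alpha)\to\mathcal E(\beta)$ is a family of linear bijections between corresponding spaces that preserves the operations and the marked elements.

In terms of the Jones tower, $\mathcal E(\alpha)$ adds to $\Upsilon(\alpha)$ the twisted commutants
$$\{a\in\tilde M_k:\tilde\alpha_g(x)a=ax\text{ for all }x\in\tilde M\}.$$
Strong freeness says that these vanish for $g\ne e$. Some addition is necessary, since modular automorphisms have trivial $\Upsilon$.

**Theorem A.** *Let $N\subset M$ and $Q\subset P$ be amenable finite-index inclusions of injective type III factors. Let $\alpha$ and $\beta$ be arbitrary actions of a countable amenable group on them. Then $\alpha$ and $\beta$ are cocycle conjugate if and only if $\mathcal E(\alpha)\cong\mathcal E(\beta)$.*

Compared with [M1], this removes strong freeness, the common flow of weights and the restriction $0<\lambda<1$. It also weakens strong amenability to (1.1). Corollary 7.1 recovers the theorem of [M1].

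Theorem A follows from a statement about a single factor. A *system* on $M$ is a family $(\alpha_i)_{i\in I}$ of finite-index endomorphisms, where $I$ is countable with a fixed-point-free involution and $\alpha_{\bar i}$ is conjugate to $\alpha_i$. For words $X,Y$ in $I$, define $\alpha_X$ by composition and put $E_\alpha(X,Y)=(\tilde\alpha_X,\tilde\alpha_Y)$. Isomorphisms $E_\alpha\to E_\beta$ are defined as above, with no marked elements.

The system is *amenable* if the irreducible summands of any finite set of words all occur in some finite direct sum $W$ of words with
$$\limsup_n m(W^n)^{1/n}=d(W).\tag{1.2}$$
By the Kesten criterion [HI], every action of a countably generated amenable rigid C\*-tensor category gives an amenable system.

**Theorem B.** *Let $\alpha,\beta$ be amenable systems, indexed by the same set, on injective type III factors $M,P$. Let $F:E_\alpha\to E_\beta$ be an isomorphism. Then there are an isomorphism $\pi:M\to P$ and unitaries $z_X\in(\pi\alpha_X,\beta_X\pi)$ such that*
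$$z_{XY}=\beta_X(z_Y)z_X,\qquad F(t)=z_Y\tilde\pi(t)z_X^*\quad(t\in E_\alpha(X,Y)).$$

The advance over [T] is that the modular part is unrestricted. To my knowledge, both theorems are new in this generality, and Theorem A is new even for the trivial group. I do not determine the range of the invariant.

### 1.3. Method

The proof has an existence step (§§3–4) and a uniqueness step (§5), as in the Evans–Kishimoto scheme used in [M4, T]. We join them by a category argument in the style of Effros [E].

Section 3 adapts the regular half-braiding of Neshveyev and Yamashita [NY] to the core. Section 4 truncates it with Connes' version of Namioka's trick [C]. Section 5 replaces Rokhlin towers by a fourth-moment estimate for random sums, combined with Ocneanu's fast reindexation [O]. Random sums were used for a related purpose by Haagerup [H1].

## 2. Preliminaries

### 2.1. Quoted results

For $\psi\in M_*$ write $(a\psi b)(x)=\psi(bxa)$ and $\rho(\psi)=\psi\circ\phi_\rho$. Then $\rho(a\psi b)=\rho(a)\rho(\psi)\rho(b)$.

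Fix a faithful normal state $\varphi$ and a free ultrafilter $\omega$ on $\mathbb N$. Let $M^\omega$ be the Ocneanu ultrapower and $M_\omega$ the asymptotic centralizer, with its canonical trace $\tau$. Normal functionals, finite-index endomorphisms and their left inverses extend to $M^\omega$, and we keep their names.

Besides basic sector theory we use the following results. In (Q2) and (Q3) the factors are injective of type III.

**(Q1)** [I, CT] Canonical extension respects composition and commutes with $\theta$. Moreover $(\tilde\rho,\tilde\sigma)^\theta=(\rho,\sigma)$, and $\pi\mapsto\tilde\pi$ is continuous on $\operatorname{Aut}(M)$.

**(Q2)** [C, Kr, H2, ST] Every isomorphism between flows of weights is induced by an isomorphism of the factors.

**(Q3)** [MT1, Main Theorem] Let $\rho$ be a finite-index endomorphism of $M$.

* (a) $\rho$ is the identity on $M_\omega$ if and only if it is modular.
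* (b) If $\tilde\rho=\theta_s$ on the centre of $\tilde M$, then $\rho$ is approximately inner of rank $r=d(\rho)e^s$. For $r\le1$ this gives $v\in M^\omega$ with $vv^*=1$ and $v\psi=r\rho(\psi)v$ for all $\psi\in M_*$.

**(Q4)** [AH], [MT2, §1], [T, Lemma 2.1] There is a natural normal inclusion $M^\omega\subset(\tilde M)^\omega$, and the modular group of $\varphi$ on $M^\omega$ acts termwise. For $x=(x_n)\in M^\omega$ and $\psi,\chi\in M_*$,
$$\|x\psi-\chi x\|=\lim_\omega\|x_n\psi-\chi x_n\|.$$
A bounded sequence for which this limit vanishes, with $\psi,\chi$ faithful and positive, defines an element of $M^\omega$.

### 2.2. The spaces $E(X,Y)$

In §§2–6 we omit tildes on homomorphisms. We write $d(X),m(X),\phi_X$ for the quantities attached to $\alpha_X$, and $\mathcal Z=E(\emptyset,\emptyset)$ for the centre of $\tilde M$.

We may assume that every finite direct sum of irreducible summands of words is equivalent to a letter. Indeed, given nonzero projections $p_k\in(\alpha_{X_k},\alpha_{X_k})$, choose partial isometries with
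$$s_k^*s_k=p_k,\qquad s_k'^*s_k'=F(p_k),\qquad \sum s_ks_k^*=1,\qquad\sum s_k's_k'^*=1.$$
Adjoin $\sum s_k\alpha_{X_k}(\cdot)s_k^*$ to $\alpha$ and $\sum s_k'\beta_{X_k}(\cdot)s_k'^*$ to $\beta$, and adjoin conjugates in the same way. Then $F$ extends uniquely with $F(s_k)=s_k'$. Countably many new letters suffice, and amenability is preserved.

Choose standard solutions $(R_i,R_{\bar i})$ of the conjugate equations. Put $\overline{XY}=\bar Y\bar X$ and $R_{XY}=\alpha_{\bar Y}(R_X)R_Y$. Then
$$R_X\in(\mathrm{id},\alpha_{\bar XX}),\qquad R_{\bar X}^*\alpha_X(R_X)=1,\qquad R_X^*R_X=d(X).$$
By (Q1), the $F(R_X)$ are standard solutions for $\beta$.

For $x\in\tilde M$ put $\Phi_X(x)=R_X^*\alpha_{\bar X}(x)R_X$. This map extends $d(X)\phi_X$, and $\Phi_{XY}=\Phi_Y\Phi_X$.

**Lemma 2.1.** *For $t\in E(X,Y)$ and $x\in\tilde M$, we have $\Phi_Y(tx)=\Phi_X(xt)$.*

*Proof.* Let $\operatorname{tr}$ be the canonical trace of $\tilde M$, so that $\operatorname{tr}(h_\varphi\,\cdot)$ is the dual weight of $\varphi$. Since $\Phi_X$ commutes with $\theta$, the weight $\operatorname{tr}(h_\varphi\Phi_X(\cdot))$ is dual to $\varphi\circ\Phi_X|_M$. It therefore equals $\operatorname{tr}(\alpha_X(h_\varphi)\,\cdot)$.

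Evaluate at $\alpha_X(g)x\alpha_X(g)$, with $x\ge0$ and $g=(h_\varphi+\varepsilon)^{-1/2}$, and let $\varepsilon\to0$. This gives $\operatorname{tr}\circ\Phi_X=\operatorname{tr}$. Hence, for trace-class $y\in\tilde M$,
$$\operatorname{tr}(\Phi_Y(tx)y)=\operatorname{tr}(tx\alpha_Y(y))=\operatorname{tr}(xt\alpha_X(y))=\operatorname{tr}(\Phi_X(xt)y).\qquad\square$$

Make $E(X,Y)$ a right $\mathcal Z$-module by $t\cdot c=t\alpha_X(c)$, with inner product $\langle s,t\rangle=\Phi_X(s^*t)$.

**Lemma 2.2.** *Each $E(X,Y)$ has a finite, possibly empty, orthonormal basis over $\mathcal Z$. If $(t_k)$ is such a basis of $E(\emptyset,X)$, then it has $m(X)$ elements, and $P_X=\sum t_kt_k^*\in(\alpha_X,\alpha_X)$ is the projection onto the modular summands.*

*Proof.* The Frobenius map $t\mapsto\alpha_{\bar X}(t)R_X$ is an isomorphism of inner product modules from $E(X,Y)$ onto $E(\emptyset,\bar XY)$. So it suffices to treat $E(\emptyset,X)$. This is a $\sigma$-weakly closed $\mathcal Z$-module, closed under polar decomposition.

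Successively choose partial isometries $t_k$ in it, each with range orthogonal to the earlier ones and with the largest possible initial projection $q_k\in\mathcal Z$. Then $q_1\ge q_2\ge\cdots$. By Lemma 2.1,
$$\sum q_k=\Phi_X\Big(\sum t_kt_k^*\Big)\le d(X),$$
so the process stops.

The projection $P_X$ is the join of the ranges of all elements of $E(\emptyset,X)$. It is therefore $\theta$-invariant and lies in $(\alpha_X,\alpha_X)$. Thus $\sum q_k=\Phi_X(P_X)$ is a scalar, and every nonzero $q_k$ equals $1$. Applying this to the irreducible summands of $\alpha_X$ gives the remaining assertions. $\square$

For $t\in E(X,Y)$, Frobenius reciprocity gives a unique $\bar t\in E(\bar X,\bar Y)$ with
$$\bar tR_X=\alpha_{\bar Y}(t^*)R_Y.$$
The map $t\mapsto\bar t$ is antilinear and commutes with $\theta$. It satisfies
$$\overline{st}=\bar s\bar t,\qquad \overline{s\otimes t}=\bar t\otimes\bar s,\qquad \bar c=c^*\ \ (c\in\mathcal Z),\qquad \overline{t^*}=\bar t^{\,*}.\tag{2.1}$$
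The first three identities follow from the definition. For the last, Lemma 2.1 gives
$$R_Y^*\alpha_{\bar Y}(x)\,\bar tR_X=\Phi_Y(xt^*)=\Phi_X(t^*x)=R_Y^*\alpha_{\bar Y}(x)\,(\overline{t^*})^*R_X,$$
and we take $x=R_{\bar Y}$.

Conjugating and tensoring bases shows that $m(\bar X)=m(X)$ and $m(XY)\ge m(X)m(Y)$.

### 2.3. Almost invariant vectors

A *representation* is a family of contractions $\Pi_X$ on a Hilbert space with $\Pi_\emptyset=1$, $\Pi_{XY}=\Pi_Y\Pi_X$, and
$$d(X)\Pi_X=\sum_kd(X_k)\Pi_{X_k}\quad\text{whenever }\alpha_X\cong\bigoplus_k\alpha_{X_k}.$$

**Lemma 2.3.** *Let $\alpha$ be amenable, $K$ a finite set of words and $0<\varepsilon<1$. There are a word $W$ and $n\ge1$ with the following property. For every representation and every $\zeta\ne0$ with*
$$\|\Pi_{W^n}\zeta\|\ge\frac{m(W^n)}{2d(W)^n}\|\zeta\|,$$
*one of the vectors $\xi=\Pi_{W^j}\zeta$, $0\le j<n$, is nonzero and satisfies $\|\Pi_U\xi-\xi\|\le\varepsilon\|\xi\|$ for all $U\in K$.*

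*Proof.* Take $W$ as in (1.2) for $K\cup\{\emptyset\}$, and put $d=d(W)$. Then $\Pi_W$ is a convex combination $\sum p_k\Pi_{X_k}$, with $\alpha_{X_k}$ irreducible, $X_0=\emptyset$ and $p_k\ge1/d$. The identity
$$\Big\|\sum p_k\xi_k\Big\|^2=\sum p_k\|\xi_k\|^2-\sum_{k<l}p_kp_l\|\xi_k-\xi_l\|^2$$
gives $\|\Pi_{X_k}\xi-\xi\|^2\le d^2(\|\xi\|^2-\|\Pi_W\xi\|^2)$ for every $\xi$.

Choose $n$ with $(m(W^n)/2d^n)^{2/n}>1-\varepsilon^2/d^2$. Then some $\xi=\Pi_W^j\zeta\neq0$ with $j<n$ has $\|\Pi_W\xi\|^2\ge(1-\varepsilon^2/d^2)\|\xi\|^2$. Finally, each $\Pi_U$ with $U\in K$ is a convex combination of the $\Pi_{X_k}$. $\square$

## 3. An exact morphism

In §§3–5, $\alpha$ and $\beta$ are amenable systems on the same injective type III factor $M$, and $F:E_\alpha\to E_\beta$ is an isomorphism. We write $E=E_\alpha$.

Call an endomorphism $\sigma$ of $M$ *discrete* if it is a countable direct sum of finite-index endomorphisms. Extend it to $\tilde M$ summand by summand. An *$F$-morphism* is a discrete $\sigma$ together with isometries $z_X\in(\sigma\alpha_X,\beta_X\sigma)\subset M$ such that
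$$z_{XY}=\beta_X(z_Y)z_X,\qquad z_X\sigma(t)=F(t)\quad(t\in E(\emptyset,X)).\tag{3.1}$$

**Lemma 3.1.** *For an $F$-morphism, each $z_X$ is unitary, and $z_Y\sigma(t)=F(t)z_X$ for all $t\in E(X,Y)$.*

*Proof.* Since $\beta_{\bar X}(z_X)z_{\bar X}\sigma(R_X)=F(R_X)$, we have $\beta_{\bar X}(1-z_Xz_X^*)F(R_X)=0$. The standard left inverse of $\beta_X$ is faithful, so $z_X$ is unitary.

Put $S=z_Y\sigma(t)-F(t)z_X$. Then
$$\beta_Y(z_{\bar X})S\sigma(R_{\bar X})=z_{Y\bar X}\sigma(tR_{\bar X})-F(t)z_{X\bar X}\sigma(R_{\bar X})=0.$$
Hence $S\sigma(R_{\bar X})=0$, and
$$S=S\sigma(\alpha_X(R_X^*)R_{\bar X})=\beta_Y\sigma(R_X^*)\,S\sigma(R_{\bar X})=0.\qquad\square$$

**Proposition 3.2.** *There is an $F$-morphism $(\sigma,z)$ such that $\sigma$ has an automorphism as a summand.*

*Proof.* By (Q2), some $\kappa\in\operatorname{Aut}(M)$ agrees with $F$ on $\mathcal Z$. If $(\sigma,z)$ is an $F\kappa^{-1}$-morphism for the systems $\kappa\alpha\kappa^{-1}$ and $\beta$, then $(\sigma\kappa,z)$ is an $F$-morphism. So we may assume $F|_{\mathcal Z}=\mathrm{id}$.

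*Step 1: a positive kernel.* For $s\in E(X,Y)$ and $t\in E(X',Y')$ put
$$B(s,t)=F(s)\beta_X(\bar t).$$
This operator intertwines $\beta_X\alpha_{\overline{X'}}$ with $\beta_Y\alpha_{\overline{Y'}}$ on $\tilde M$. By (2.1),
$$B(s,t)B(s',t')=B(ss',tt'),\qquad B(s,t)^*=B(s^*,t^*),\qquad B(s\cdot c,t)=B(s,t\cdot c^*).$$

Let $\mathcal B(X,Y)$ be an orthonormal basis of $E(X,Y)$. For an adjointable $\mathcal Z$-linear map $L:E(X,Y)\to E(X',Y')$, expanding $Lt$ in a basis and using the last identity gives
$$\sum_{t\in\mathcal B(X,Y)}B(Lt,t)=\sum_{s\in\mathcal B(X',Y')}B(s,L^*s).\tag{3.2}$$
Taking $L=\mathrm{id}$ shows that
$$G_{Y,X}=\sum_{t\in\mathcal B(X,Y)}B(t,t)$$
does not depend on the basis. Since $\theta$ carries bases to bases, $G_{Y,X}$ is $\theta$-invariant. Thus $G_{Y,X}\in(\sigma_X,\sigma_Y)\subset M$, where $\sigma_X=\beta_X\alpha_{\bar X}$.

By Lemma 2.1, the adjoints of an orthonormal basis form an orthonormal basis. Hence $G_{Y,X}^*=G_{X,Y}$. For $a\in E(Y,Y')$, formula (3.2) with $Lt=at$ gives
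$$B(a,1_Y)G_{Y,X}=B(1_{Y'},a^*)G_{Y',X}.\tag{3.3}$$
Writing $B(a,a)=B(1_Y,a)B(a,1_V)$ for $a\in E(V,Y)$, we obtain
$$G_{Y,V}G_{V,X}=\sum_{a\in\mathcal B(V,Y)}B(1_Y,a)B(1_Y,a)^*\,G_{Y,X}.$$
So the self-adjoint matrix $G=(G_{Y,X})$, over any finite set of words, satisfies $G^2=CG$ for a positive diagonal matrix $C$. Taking adjoints shows that $C$ commutes with $G$. On the negative spectral subspace of $G$ we then have $G^2=CG\le0$. Therefore $G\ge0$.

*Step 2: the endomorphism.* Let $\rho$ run through the countably many irreducible sectors occurring in the $\sigma_X$. Give the algebraic direct sum $\bigoplus_X(\rho,\sigma_X)$ the positive form $(b,a)\mapsto b^*Ga$. Let $H_\rho$ be its separated completion.

Let $\sigma$ be the discrete endomorphism with $(\rho,\sigma)=H_\rho$. The canonical maps $(\rho,\sigma_X)\to H_\rho$ define operators
$$j_X\in(\sigma_X,\sigma),\qquad j_Y^*j_X=G_{Y,X},$$
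whose ranges have join $1$. Since $j_\emptyset$ is an isometry, $\sigma$ contains $\mathrm{id}$.

For $a\in E(Y,Y')$ we have
$$j_{Y'}F(a)=j_Y\beta_Y(\bar a^{\,*}).\tag{3.4}$$
Indeed, after multiplication on the left by any $j_X^*$, this is the adjoint of (3.3) for $a^*$.

*Step 3: the isometries.* We want to define $z_U$ by
$$z_Uj_X=\beta_U(j_{\bar UX})F(R_{\bar U}).\tag{3.5}$$
The map $\Phi_{\bar U}:E(\bar UX,\bar UY)\to E(X,Y)$ has adjoint $t\mapsto1_{\bar U}\otimes t$. By (3.2) and (2.1),
$$F(R_{\bar U})^*\beta_U(G_{\bar UY,\bar UX})F(R_{\bar U})=\sum_sB(\Phi_{\bar U}(s),s)=\sum_tB(t,1_{\bar U}\otimes t)=G_{Y,X}.$$
So the right-hand sides of (3.5) have the same Gram matrix as the $j_X$, and (3.5) defines an isometry $z_U\in M$. The right-hand side of (3.5) lies in $(\sigma_X\alpha_U,\beta_U\sigma)$. Hence $z_U\in(\sigma\alpha_U,\beta_U\sigma)$.

The first relation of (3.1) follows from
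$$\beta_U(z_V)z_Uj_X=\beta_{UV}(j_{\bar V\bar UX})F(\alpha_U(R_{\bar V})R_{\bar U})=z_{UV}j_X.$$

For the second, let $t\in E(\emptyset,U)$ and put $a=R_U^*\alpha_{\bar U}(t)\in E(\bar U,\emptyset)$. Then $t=\alpha_U(a)R_{\bar U}=\bar a^{\,*}$. Using (3.4) for $a\otimes1_X$, we get
$$
\begin{aligned}
z_U\sigma(t)j_X&=\beta_U\big(j_{\bar UX}\,\beta_{\bar UX}\alpha_{\bar X}(t)\big)F(R_{\bar U})\\
&=\beta_U(j_XF(a))F(R_{\bar U})=\beta_U(j_X)F(t)=F(t)j_X.\qquad\square
\end{aligned}
$$

## 4. Approximate existence

Assume now that $F|_{\mathcal Z}=\mathrm{id}$. For a basis $(t_k)$ of $E(\emptyset,X)$, put $F_X=\sum F(t_k)t_k^*$. This is the unique operator with $F_X=F_XP_X$ and $F_Xt=F(t)$ for all $t\in E(\emptyset,X)$. By uniqueness it is $\theta$-invariant, so $F_X\in M$.

**Proposition 4.1.** *There are unitaries $a_X\in M^\omega$ such that, for all $\psi\in M_*$,*
$$a_X\alpha_X(\psi)=\beta_X(\psi)a_X,\qquad a_{XY}=\beta_X(a_Y)a_X,\qquad a_XP_X=F_X.\tag{4.1}$$

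*Proof.* Fix a finite set $K$ of words and $0<\varepsilon<1$. Choose $0<\delta<1$ with $2|K|\sqrt{2\delta}<\varepsilon$. Take $W,n$ from Lemma 2.3 for $(K,\delta)$. Then choose $s\in\mathbb R$ with $e^sd(W)^{2n}<\varepsilon$.

Apply Proposition 3.2 to the isomorphism $F\circ\theta_s$, obtaining $(\sigma,z)$.

*Step 1: an almost invariant projection.* For a discrete endomorphism, let $\operatorname{Tr}$ be the trace on its self-intertwiners that assigns to each projection the dimension of the corresponding summand.

The maps $h\mapsto z_Xhz_X^*$ and $h\mapsto\beta_X(h)$ are trace-preserving embeddings of $((\sigma,\sigma),\operatorname{Tr})$ into $((\beta_X\sigma,\beta_X\sigma),d(X)^{-1}\operatorname{Tr})$. The $L^2$-adjoint of the second is $\phi_{\beta_X}$. By (3.1) and Lemma 3.1, the contractions
$$\Pi_X(h)=\phi_{\beta_X}(z_Xhz_X^*)$$
form a representation on $L^2((\sigma,\sigma),\operatorname{Tr})$.

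Let $p_0\in(\sigma,\sigma)$ be a projection of trace $1$. By (3.1),
$$z_Xp_0z_X^*\ge z_X\sigma(P_X)p_0z_X^*=\beta_X(p_0)F(P_X).$$
Thus $\Pi_X(p_0)\ge\frac{m(X)}{d(X)}p_0$. Lemma 2.3 gives a nonzero positive element $h=\Pi_X(p_0)$, with $X=W^j$ and $j<n$, such that
$$\|z_Uhz_U^*-\beta_U(h)\|_2^2=2\operatorname{Re}\langle h-\Pi_Uh,h\rangle\le2\delta\|h\|_2^2\qquad(U\in K).$$
The support of $h$ is subequivalent, through an intertwiner, to $\beta_{\bar X}(z_Xp_0z_X^*)$. Its trace is therefore at most $d(W)^{2n}$.

For positive $h,k\in L^2$, Connes' inequality [C, Lemma 1.2.6] states that
$$\int_0^\infty\|1_{(\sqrt\lambda,\infty)}(h)-1_{(\sqrt\lambda,\infty)}(k)\|_2^2\,d\lambda\le\|h-k\|_2\|h+k\|_2.$$
Also $\int_0^\infty\operatorname{Tr}1_{(\sqrt\lambda,\infty)}(h)\,d\lambda=\|h\|_2^2$. Hence some nonzero spectral projection $p$ of $h$ satisfies $e^s\operatorname{Tr}p<\varepsilon$ and
$$\|z_Upz_U^*-\beta_U(p)\|_2^2\le\varepsilon\operatorname{Tr}p\qquad(U\in K).\tag{4.2}$$
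Replace $(\sigma,z,p)$ by a direct sum of finitely many copies. This preserves (4.2), and we can arrange that
$$r:=e^s\operatorname{Tr}p\in(1-\varepsilon,1].$$

*Step 2: compression.* Choose an isometry $S\in M$ with $SS^*=p$. Put
$$\rho=S^*\sigma(\cdot)S,\qquad y_X=\beta_X(S^*)z_XS\in(\rho\alpha_X,\beta_X\rho).$$
Then
$$y_X\rho(t)=F(\theta_s(t))\qquad(t\in E(\emptyset,X)).\tag{4.3}$$
By (4.2), $\phi_{\rho\alpha_U}(1-y_U^*y_U)\le\varepsilon$ for $U\in K$. Also
$$y_{UV}-\beta_U(y_V)y_U=\beta_{UV}(S^*)\beta_U(z_V)(1-\beta_U(p))z_US,$$
so
$$|y_{UV}-\beta_U(y_V)y_U|^2\le1-y_U^*y_U.\tag{4.4}$$

*Step 3: removing $\rho$.* Formula (4.3) for $X=\emptyset$ says that $\rho=\theta_s$ on $\mathcal Z$. By (Q3b), there is $v\in M^\omega$ with $vv^*=1$ and $v\psi=r\rho(\psi)v$ for all $\psi$.

Applying this relation to $x\varphi$ gives $vx=\rho(x)v$ for $x\in M$. Applying it to $\varphi$ and using (Q4) gives
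$$vh_\varphi^{i\nu}=h_{r\rho(\varphi)}^{i\nu}v=\rho\theta_{-s}(h_\varphi^{i\nu})v.$$
Therefore, in $(\tilde M)^\omega$,
$$vx=\rho\theta_{-s}(x)v\qquad(x\in\tilde M).\tag{4.5}$$

Define contractions $a_X=\beta_X(v^*)y_Xv$. Since $\rho\alpha_X$ and $\beta_X\rho$ have the same dimension, $y_X\,\rho\alpha_X(\psi)=\beta_X\rho(\psi)\,y_X$. Together with the relation for $v$, this gives the first equation of (4.1) exactly.

By (4.3) and (4.5), $a_Xt=\beta_X(v^*)F(t)v=F(t)v^*v$ for $t\in E(\emptyset,X)$. Hence
$$a_XP_X=F_X\alpha_X(v^*v).$$
Now use $\psi(v^*xv)=r\rho(\psi)(x)$, (4.4) and $vv^*=1$. Writing $\|x\|_\psi^2=\psi(x^*x)$, we obtain for $U\in K$ and all $V$:
$$
\begin{aligned}
\|a_U\|^2_{\alpha_U(\varphi)}&\ge(1-\varepsilon)^2,\\
\|a_{UV}-\beta_U(a_V)a_U\|^2_{\alpha_{UV}(\varphi)}&\le\varepsilon,\\
\|a_UP_U-F_U\|^2_{\alpha_U(\varphi)}&\le\varepsilon.
\end{aligned}
$$

Finally, let $K$ increase to the set of all words and let $\varepsilon\to0$. At the $l$-th stage, choose one index in contractive representing sequences of the $a_X$. Choose it so that the three estimates for $U,V\in K$ hold within $1/l$, as does the first equation of (4.1) for $X\in K$ and the first $l$ members of a dense sequence in $M_*$.

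By (Q4), the selected terms define contractions $a_X\in M^\omega$ satisfying (4.1). They also satisfy $\beta_X(\varphi)(a_Xa_X^*)=\alpha_X(\varphi)(a_X^*a_X)=1$, so they are unitary. $\square$

## 5. Vanishing of first cohomology

For a finite-index endomorphism $\rho$, let
$$D_\rho=\{a\in M^\omega:a\rho(\psi)=\rho(\psi)a\text{ for all }\psi\in M_*\}.$$
This is a finite von Neumann algebra with trace $\tau_\rho=\rho(\varphi)$. It commutes with $\rho(M)$ and contains $M_\omega$ and $\rho(M_\omega)$. Moreover $\phi_\rho(D_\rho)\subset D_{\mathrm{id}}=M_\omega$.

**Lemma 5.1.** *Let $\mathcal S\subset M^\omega$ be countable. There is a net of unitaries $x\in M_\omega\cap\mathcal S'$ along which*
$$x\alpha_X(x^*)\to P_X\quad\text{and}\quad x^*\alpha_X(x)\to P_X$$
*$\sigma$-weakly, for every word $X$.*

*Proof.* Let $\rho$ be irreducible and $y=(y_k)\in U(M_\omega)$. The weak $\omega$-limit of $y_k\rho(y_k^*)$ commutes with $\rho(M)$. It is therefore the scalar $\chi_\rho(y)=\tau_\rho(y\rho(y^*))$. Note that $\chi_\rho(y^*)=\overline{\chi_\rho(y)}$.

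Given finitely many such $\rho$ and a countable set $\mathcal T\subset M^\omega$, there is a unitary $y'\in M_\omega\cap\mathcal T'$ such that, for $b\in\mathcal T$,
$$\rho(\varphi)(b\,y'\rho(y'^*))=\rho(\varphi)(b)\chi_\rho(y),\qquad
\rho(\varphi)(b\,y'^*\rho(y'))=\rho(\varphi)(b)\overline{\chi_\rho(y)}.\tag{5.1}$$
This is fast reindexation. Put $y_n'=y_{k(n)}$, choosing $k(n)$ so that the first $n$ requirements hold within $1/n$ when each $b$ is replaced by the $n$-th term of a representing sequence. Each such requirement holds for $\omega$-almost all $k$.

Including $\rho(x^*)x$ in $\mathcal T$ gives $\chi_\rho(xy')=\chi_\rho(x)\chi_\rho(y)$ for any given $x\in U(M_\omega)$.

If $\rho$ is not modular, (Q3a) gives a projection $q\in M_\omega$ with $\rho(q)\ne q$. Put $y=q+i(1-q)$. Comparing spectra shows that $\rho(y)$ is not a scalar multiple of $y$, so $|\chi_\rho(y)|<1$. By taking reindexed products, we can make $|\chi_\rho(y)|$ arbitrarily small for finitely many nonmodular $\rho$ simultaneously.

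Now apply (5.1), with $\mathcal T$ containing $\mathcal S$ and arbitrary finite subsets of the $D_\rho$. We obtain a net along which $x\rho(x^*)$ and $x^*\rho(x)$ tend $\sigma$-weakly to $0$ for every nonmodular irreducible $\rho$. For modular $\rho$, both equal $1$ by (Q3a). Decomposing $\alpha_X$ into irreducibles finishes the proof. $\square$

**Proposition 5.2.** *Let $u_X\in U(D_{\alpha_X})$ satisfy $u_{XY}=u_X\alpha_X(u_Y)$ and $u_XP_X=P_X$. Then there is $w\in U(M_\omega)$ with $u_X\alpha_X(w)=w$ for all $X$.*

*Proof.* We have $u_Xt=t$ for $t\in(\mathrm{id},\alpha_X)$. The computation in Lemma 3.1, with $z_X=u_X^*$ and $\sigma$ the inclusion $M\subset M^\omega$, gives
$$u_Yt=tu_X\qquad(t\in(\alpha_X,\alpha_Y)\subset M).\tag{5.2}$$
Consequently $\Pi_X(y)=\phi_X(u_X^*y)$ defines a representation on $L^2(M_\omega,\tau)$. In $D_{\alpha_X}$ we have
$$\|u_X\alpha_X(y)-y\|_2^2=2\operatorname{Re}\langle y-\Pi_Xy,y\rangle.\tag{5.3}$$

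Call $y\in M_\omega$ a *solution* if $u_X\alpha_X(y)=y$ for all $X$. The polar part of a solution is a solution. By Zorn's lemma there is a maximal partial isometry $w$ among the solutions.

Put $e=1-w^*w$ and $f=1-ww^*$, and suppose that $c:=\tau(e)=\tau(f)>0$. We shall find a nonzero solution in $fM_\omega e$. Adding its polar part to $w$ then contradicts maximality.

We have $\alpha_X(e)=e$ and $u_X\alpha_X(f)u_X^*=f$, so $\Pi_X$ preserves $fM_\omega e$. Since $M_\omega$ is finite, it contains $v$ with $v^*v=e$ and $vv^*=f$. For $x\in U(M_\omega)$ commuting with $v$ and all $u_X$, put
$$\xi_X(x)=\Pi_X(vx).$$

*Step 1: second moments.* Let $\delta_X=m(X\bar X)/d(X)^2>0$. We claim that, along the net of Lemma 5.1,
$$\xi_X\xi_X^*\to\delta_Xf,\qquad\xi_X^*\xi_X\to\delta_Xe\qquad\sigma\text{-weakly}.\tag{5.4}$$

Put $b=u_X^*v$, $P=P_{X\bar X}$ and $V=d(X)^{-1/2}\alpha_X(R_X)$. Then $\xi_X=\phi_X(bx)$ and $\alpha_X\phi_X=V^*\alpha_{X\bar X}(\cdot)V$. Since $x$ commutes with $V\in M$,
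$$\xi_X\xi_X^*=\phi_X\big(bV^*\,x\alpha_{X\bar X}(x^*)\,\alpha_{X\bar X}(b^*)V\big)\longrightarrow\phi_X\big(bV^*P\alpha_{X\bar X}(b^*)V\big).$$

The projection $P$ commutes with the range of $\alpha_{X\bar X}$. The relation
$$\alpha_{X\bar X}(a)PV=PVa$$
holds for $a\in M_\omega$ by (Q3a). It also holds for $a=u_X$, because $P=Pu_{X\bar X}$ and (5.2) give
$$P\alpha_{X\bar X}(u_X)V=Pu_{X\bar XX}V=PVu_X.$$
The relation is preserved by products and inverses, so it holds for $b$ and $b^*$.

The limit above is therefore $\phi_X(bkb^*)$, where $k=V^*PV\in(\alpha_X,\alpha_X)$. By (5.2), $k$ commutes with $b$. Since $bb^*=\alpha_X(f)$, the limit equals $\phi_X(k)f$. Standardness of $R_X$ gives
$$\phi_X(k)=d(X)^{-1}R_X^*\phi_X(P)R_X=\phi_{\bar X}\phi_X(P)=\delta_X.$$

Since $x$ commutes with $b$, we also have $\xi_X^*=\phi_X(b^*x^*)$. The same calculation, with $b^*b=e=\alpha_X(e)$, proves the second limit in (5.4).

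*Step 2: an almost invariant random element.* Fix a finite set $K$ of words and $0<\varepsilon<1$. Take $W,n$ from Lemma 2.3. By (5.4) and Mazur's theorem, there is a finitely supported probability distribution for $x$ such that
$$\|\mathbb E\,\xi_X\xi_X^*-\delta_Xf\|_2\le\frac{\delta_Xc}{10},\qquad\|\mathbb E\,\xi_X^*\xi_X-\delta_Xe\|_2\le\frac{\delta_Xc}{10}\tag{5.5}$$
for $X=W^j$, $0\le j\le n$.

Consider $\zeta=vx$ in the Hilbert space of $L^2(M_\omega)$-valued random variables. It has $\|\zeta\|^2=c$. Since $\delta_X\ge m(X)^2/d(X)^2$, (5.5) shows that Lemma 2.3 applies to $\zeta$. By (5.3), one of these words $X$ has the property that $\xi=\xi_X$ satisfies
$$\mathbb E\|u_U\alpha_U(\xi)-\xi\|_2^2\le2\varepsilon\,\mathbb E\|\xi\|_2^2\qquad(U\in K).$$

*Step 3: a fourth-moment bound.* Take independent copies $\xi_1,\dots,\xi_L$ of $\xi$. Independently of them, take independent scalars $\lambda_l$ uniformly distributed on the unit circle. Put
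$$\eta=(L\delta_X)^{-1/2}\sum_{l=1}^L\lambda_l\xi_l.$$
The cross terms in second moments vanish, so
$$0.9c\le\mathbb E\|\eta\|_2^2\le1.1c,\qquad\mathbb E\|u_U\alpha_U(\eta)-\eta\|_2^2\le3\varepsilon\quad(U\in K).$$
In the expansion of $\mathbb E\tau(\eta^*\eta\eta^*\eta)$, only the index patterns $(l,l,l',l')$ and $(l,l',l',l)$ survive. Since $\|\xi\|\le1$,
$$\mathbb E\tau((\eta^*\eta)^2)\le\delta_X^{-2}\big(\|\mathbb E\xi^*\xi\|_2^2+\|\mathbb E\xi\xi^*\|_2^2+L^{-1}\big).$$
By (5.5), the right-hand side is at most $2.42c+\delta_X^{-2}L^{-1}$. Choose $L$ so large that it is at most $2.9c$.

*Step 4: truncation.* Put $h=\eta^*\eta$ and $y=\eta(1+h)^{-1/2}$. Then $y$ is a contraction in $fM_\omega e$. By Cauchy–Schwarz,
$$\mathbb E\|y\|_2^2=\mathbb E\tau\big(h(1+h)^{-1}\big)\ge\frac{(\mathbb E\tau(h))^2}{\mathbb E\tau(h+h^2)}\ge\frac c5.$$

The map $\eta\mapsto\eta(1+\eta^*\eta)^{-1/2}$ is $1$-Lipschitz for $\|\cdot\|_2$ in any tracial algebra. To see this, apply the odd $1$-Lipschitz function $\lambda(1+\lambda^2)^{-1/2}$ to $\begin{pmatrix}0&\eta\\\eta^*&0\end{pmatrix}$. This map sends $u_U\alpha_U(\eta)$ to $u_U\alpha_U(y)$. Hence
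$$\mathbb E\|u_U\alpha_U(y)-y\|_2^2\le3\varepsilon\qquad(U\in K).$$

The event $\|y\|_2^2\ge c/10$ has probability at least $c/10$. So some outcome is a contraction $y\in fM_\omega e$ with
$$\|y\|_2^2\ge\frac c{10},\qquad\sum_{U\in K}\|u_U\alpha_U(y)-y\|_2^2\le\frac{31|K|\varepsilon}{c}.$$

The lower bound does not depend on $K$ or $\varepsilon$. Membership in $fM_\omega e$, the lower bound and the equations for a solution are countably many conditions on $\omega$-limits along representing sequences. The usual diagonal argument along $\omega$ therefore gives an exact solution in $fM_\omega e$ with $\|y\|_2^2\ge c/10$. This is the required contradiction. $\square$

## 6. Proof of Theorem B

By (Q2) we may assume that the two factors coincide and $F|_{\mathcal Z}=\mathrm{id}$. Fix orthonormal bases $(t_{X,k})_{k\le m(X)}$ of the spaces $E_\alpha(\emptyset,X)$.

Let $\mathcal X$ be the space of pairs $((\rho_i)_{i\in I},(x_{X,k}))$, where the $\rho_i$ are finite-index endomorphisms of $M$ and the $x_{X,k}$ lie in the unit ball of $\tilde M$. Use pointwise norm convergence of the maps $\psi\mapsto\rho_i(\psi)$ and strong convergence of the $x_{X,k}$. This topology is metrizable.

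Let $\overline{\operatorname{Int}}(M)$ be the group of approximately inner automorphisms. The Polish group
$$\mathcal G=U(M)^I\rtimes\overline{\operatorname{Int}}(M)$$
acts on $\mathcal X$ by
$$\pi\cdot(\rho,x)=(\pi\rho_i\pi^{-1},\pi(x_{X,k})),\qquad u\cdot(\rho,x)=(\operatorname{Ad}u_i\circ\rho_i,u_Xx_{X,k}),$$
where $u_{XY}=u_X\rho_X(u_Y)$.

The action is jointly continuous. This follows from (Q1) and the joint continuity of $(\rho,u)\mapsto\rho(u)$. The latter is a consequence of $\rho(u)\rho(\varphi)=\rho(u\varphi)$ and the faithfulness of $\rho(\varphi)$.

Put $\mathbf a=(\alpha,(t_{X,k}))$ and $\mathbf b=(\beta,(F(t_{X,k})))$.

*The two orbits have the same closure.* Take $a_X$ from Proposition 4.1, and lift each $a_i^*$ to a sequence of unitaries $u_i^{(n)}$. By (4.1), $u^{(n)}\cdot\mathbf b\to\mathbf a$ along $\omega$. Thus $\mathbf a\in\overline{\mathcal G\mathbf b}$. Applying the proposition to $F^{-1}$ gives $\mathbf b\in\overline{\mathcal G\mathbf a}$.

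*The orbit map $\mathcal G\to\mathcal G\mathbf a$ is open.* Otherwise there are a neighbourhood $\mathcal V$ of $1$ and elements $g_n=(u^{(n)},\pi_n)$ with $g_n\mathbf a\to\mathbf a$ and $g_n\mathbf a\notin\mathcal V\mathbf a$.

For every $w\in U(M)$, the element
$$H(w)=((\alpha_i(w)w^*)_i,\operatorname{Ad}w)$$
fixes $\mathbf a$. Approximating $\pi_n$ by an inner automorphism, we can write
$$g_n=k_n\,v^{(n)}H(w_n'),\qquad k_n\to1,\quad v^{(n)}\in U(M)^I.$$
Then $v^{(n)}\mathbf a=k_n^{-1}g_n\mathbf a\to\mathbf a$.

Convergence of the first coordinates shows that the sequences $(v_X^{(n)})_n$ define unitaries $v_X\in D_{\alpha_X}$, with $v_{XY}=v_X\alpha_X(v_Y)$. Convergence of the second coordinates gives $v_XP_X=P_X$.

Proposition 5.2 provides $w=(w_n)\in U(M_\omega)$ with $v_i\alpha_i(w)w^*=1$. Taking the $w_n$ unitary, we get $v^{(n)}H(w_n)\to1$ in $\mathcal G$ along $\omega$. Hence
$$g_n\mathbf a=k_nv^{(n)}H(w_n)\mathbf a\in\mathcal V\mathbf a$$
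for some $n$, a contradiction.

*Conclusion.* The orbit $\mathcal G\mathbf a$ is thus homeomorphic to the quotient of $\mathcal G$ by a closed subgroup, so it is completely metrizable. The same argument applies to $\mathcal G\mathbf b$. Both orbits are therefore dense $G_\delta$ sets in a metric completion of their common closure. By Baire's theorem they meet.

Write $\mathbf b=(u,\pi)\mathbf a$. Let $z_X=u_X$, computed with the system $\pi\alpha\pi^{-1}$. Then
$$z_X\in(\pi\alpha_X,\beta_X\pi),\qquad z_{XY}=\beta_X(z_Y)z_X,\qquad z_X\pi(t_{X,k})=F(t_{X,k}).$$
Since $\pi$ is approximately inner, it fixes $\mathcal Z$ by (Q1). So $(\pi,z)$ is an $F$-morphism, and Lemma 3.1 completes the proof. $\square$

## 7. Group actions on subfactors

### Proof of Theorem A

*Necessity.* After transport by an isomorphism, suppose that $\alpha_g=\operatorname{Ad}u_g\circ\beta_g$ on $N\subset M$. Assign $u_g$ to both $g_N$ and $g_M$. Assign $1$ to $\iota$, and assign to $\bar\iota$ a unitary between the two chosen conjugates. Tensor these unitaries along strings.

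Then $t\mapsto u_Ytu_X^*$ is an isomorphism $\mathcal E(\beta)\to\mathcal E(\alpha)$. It preserves the marked elements because $u$ is a cocycle in $N$.

*Sufficiency.* Let $F:\mathcal E(\alpha)\to\mathcal E(\beta)$ be an isomorphism. Write $\jmath:Q\to P$ for the second inclusion, and put $\gamma'=\bar\jmath\jmath$. Consider the system on $N$ formed by $\gamma$ and the $\alpha_g|_N$. We list each letter twice to obtain a fixed-point-free involution.

This system is amenable. Indeed, $\alpha_g\gamma\cong\gamma\alpha_g$ and $\gamma$ contains $\mathrm{id}$. So the summands of any finite set of words occur in
$$W=\bigoplus_{g\in S}\gamma^k\alpha_g$$
for some $k\geq1$ and some finite symmetric set $S\ni e$. We have
$$m(W^n)\ge m(\gamma^{kn})\cdot\#\{(g_1,\dots,g_n)\in S^n:g_1\cdots g_n=e\}.$$
Both factors are supermultiplicative in $n$. Their $n$-th roots tend to $d(\gamma)^k$ by (1.1) and to $|S|$ by Kesten's theorem. This proves (1.2). The corresponding system on $Q$ is amenable for the same reason.

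Theorem B now gives an isomorphism $\pi:N\to Q$ and unitaries $z_X\in Q$ implementing $F$ on this system. Since $F$ preserves the marked elements, $z_{(gh)}=\beta_g(z_h)z_g$. Thus $u_g=z_g^*$ is a $\beta$-cocycle in $Q$.

We next extend $\pi$ to $M$. Let $R\in(\mathrm{id}_N,\bar\iota\iota)$ and $\bar R\in(\mathrm{id}_M,\iota\bar\iota)$ be a standard solution of the conjugate equations. Every $x\in M$ equals $\bar R^*\iota(\bar\iota(x)R)$. Therefore
$$\bar\iota(M)=y^*\gamma(N),\qquad y=\bar\iota(\bar R)\in(\gamma,\gamma^2).$$
Likewise $\bar\jmath(P)=F(y)^*\gamma'(Q)$. For $x\in N$,
$$z_\gamma\pi(y^*\gamma(x))z_\gamma^*=F(y)^*z_{\gamma\gamma}\,\pi\gamma(x)\,z_\gamma^*=F(y)^*\gamma'(z_\gamma\pi(x)).$$
Hence $\operatorname{Ad}z_\gamma\circ\pi$ maps $\bar\iota(M)$ onto $\bar\jmath(P)$. Define an isomorphism $\hat\pi:M\to P$ by
$$\bar\jmath\hat\pi=\operatorname{Ad}z_\gamma\circ\pi\bar\iota.$$
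Composing with $\iota$ gives $\bar\jmath\hat\pi\iota=\bar\jmath\jmath\pi$, so $\hat\pi$ extends $\pi$.

Finally, choose a unitary $w_g\in(\alpha_g\bar\iota,\bar\iota\alpha_g)$. Through the marked element of $E(\iota g_N,g_M\iota)$, it is also an element of $(\alpha_g\gamma,\gamma\alpha_g)$. The operator $F(w_g)$ is the same in both readings. Since $(\pi,z)$ implements $F$,
$$F(w_g)\beta_g(z_\gamma)z_g=\gamma'(z_g)z_\gamma\pi(w_g).$$
It follows that
$$
\begin{aligned}
\bar\jmath\hat\pi\alpha_g
&=\operatorname{Ad}\big(z_\gamma\pi(w_g)z_g^*\beta_g(z_\gamma)^*\big)\circ\beta_g\bar\jmath\hat\pi\\
&=\operatorname{Ad}\big(\gamma'(z_g)^*F(w_g)\big)\circ\beta_g\bar\jmath\hat\pi
=\bar\jmath\circ\operatorname{Ad}u_g\circ\beta_g\hat\pi.
\end{aligned}
$$
Thus $\hat\pi\alpha_g\hat\pi^{-1}=\operatorname{Ad}u_g\circ\beta_g$. $\square$

### The strongly free case

Recall that $\Upsilon(\alpha)$ is the action of $G$ on the algebras $\tilde M'\cap\tilde M_k$.

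**Corollary 7.1.** *Two strongly free actions $\alpha,\beta$ of a countable amenable group on an amenable finite-index inclusion of injective type III factors are cocycle conjugate if $\Upsilon(\alpha)=\Upsilon(\beta)$.*

*Proof.* In this proof $X,Y$ denote strings in $\iota,\bar\iota$ only. By uniqueness of standard solutions, there is a unique choice of the unitary $w_g$ above with $w_g\alpha_g(R)=R$. It satisfies $w_{gh}=w_g\alpha_g(w_h)$.

Put $w_{g,\iota}=1$, $w_{g,\bar\iota}=w_g$ and $w_{g,XY}=\alpha_X(w_{g,Y})w_{g,X}$. Then
$$g\cdot t=w_{g,Y}\tilde\alpha_g(t)w_{g,X}^*$$
defines an action of $G$ on the spaces $E(X,Y)$ that fixes $R$ and $\bar R$.

Let $X_k$ be the string of length $k$ with source $M$. The usual identification of $M\subset M_k$ with the inclusion defined by $\alpha_{X_k}$ gives $E(X_k,X_k)=\tilde M'\cap\tilde M_k$. The automorphism $\operatorname{Ad}w_{g,X_k}\circ\alpha_g$ extends $\alpha_g$ and fixes the Jones projections. Hence the action on $E(X_k,X_k)$ is $\Upsilon(\alpha)$. Strong freeness says that $E(X_k,X_kg_M)=0$ for $g\ne e$.

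Tensor on the right with $\bar\iota$ if necessary, and compose with isometries built from $R$ and $\bar R$. This embeds any $E(X,Yg)$ into some $E(X_k,X_kg_M)$, equivariantly when $g=e$. So $\Upsilon(\alpha)$ determines the action on every $E(X,Y)$, and
$$E(Xg,Yh)=\begin{cases}E(X,Y)&g=h,\\0&g\ne h.\end{cases}$$

Using the marked elements and the $w_{g,X}$, identify each string with one of the form $Xg$. The cocycle identities make these identifications compatible with concatenation. The marked elements become identities, and the tensor product of $s\in E(Xg,Yg)$ with $t\in E(X'h,Y'h)$ becomes $s\otimes(g\cdot t)$. Thus $\Upsilon(\alpha)$ determines $\mathcal E(\alpha)$, and Theorem A applies. $\square$
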